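# Hopf invariants for knotted families

Claude

*Autonomous unpublished manuscript*

**Abstract.** For even $d\ge4$ we study the rational homotopy classes of long knots in $\mathbb R^d$ that are obtained by grasper surgery. We show that the classes of degree $2m+1$ surject onto the degree $m$ clasper classes of classical knots and of homology $3$-spheres, and we construct a companion surjection in even degrees. It follows that grasper classes are nontrivial in every degree $n\ge9$, and that their number grows at least like $e^{c\sqrt n}$.

## 1. Introduction

Let $\mathcal K_d=\mathrm{Emb}_\partial(\mathbb D^1,\mathbb D^d)$ be the space of long knots in dimension $d$. For $d=3$ its components are the classical knots, which are filtered by the clasper surgeries of Gusarov and Habiro [Gus00, Hab00]. Over $\mathbb Q$, the degree $m$ quotient of this filtration is the space $\mathcal P_m$ of connected Jacobi diagrams of degree $m$ with at least one leg. It is dual to the primitive Vassiliev invariants of that degree [BN95]. For integral homology $3$-spheres the same role is played by the space $\mathcal S_m$ of connected trivalent graphs on $2m$ vertices, modulo AS and IHX [Le97, Hab00].

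For $d\ge4$, Kosanović [Kos24] replaced claspers by *graspers*. Surgery on a grasper of degree $n$ produces a class in $\pi_{n(d-3)}\mathcal K_d$, and these classes generate the kernel of the map to the $n$-th stage of the Taylor tower. Write
$$\mathcal G_n(d)\subseteq \pi_{n(d-3)}\mathcal K_d\otimes\mathbb Q$$
for their rational span. It depends only on the parity of $d$.

For odd $d$ one recovers the classical theory, $\mathcal G_n(d)\cong\mathcal P_n$ [Con08, Kos24]. For even $d$, and in particular for $d=4$, the space $\mathcal G_n(d)$ is the rationalisation of the group denoted $\mathcal A_n^{\mathsf{T,even}}$ in [Kos24], and much less is known. Its dimensions for $n=1,\dots,6$ are
$$0,\ 1,\ 1,\ 0,\ 2,\ 1\tag{1.1}$$
[SS02, Kos24]. This list shows no visible relation to three-dimensional topology, and it does not suggest growth.

### 1.1. The main result

We show that the even case contains the whole classical theory, once degrees are doubled.

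A classical weight system with $g\ge2$ loops and $k$ legs can be viewed as a rule that assigns to each trivalent graph $G$ with $g$ loops a homogeneous polynomial of degree $k$ on $H^1(G;\mathbb Q)$, subject to AS and IHX. Let $\mathcal V_{g,k}$ be the space obtained by using divergence-free polynomial vector fields in place of polynomials (Section 3.3).

**Theorem 1.1.** *Let $d\ge4$ be even and $m\ge1$. There are surjective linear maps*
$$H\colon\ \mathcal G_{2m+1}(d)\longrightarrow \mathcal P_m\oplus\mathcal S_m,\qquad\qquad H'\colon\ \mathcal G_{2m}(d)\longrightarrow\bigoplus_{\substack{g+k=m+1\\ g\ge2,\ k\ge0}}\mathcal V_{g,k}^{\,*}.$$

Thus every primitive finite type invariant of classical knots, and every one of homology $3$-spheres, detects a family of knots in $\mathbb R^4$. Both maps are given by explicit formulae on graphs. To find a preimage of a classical diagram, move its legs off a spanning tree. Then, on each remaining edge, replace the $k_e$ legs by $2k_e+1$ legs.

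**Remark 1.2.** The name comes from the James–Hopf map $\Omega\mathbb S^{d-2}\to\Omega\mathbb S^{2d-5}$, which relates the meridians of knots in dimensions $d$ and $2d-3$. The first component of $H$ can be read as a map $\mathcal G_{2m+1}(d)\to\mathcal G_m(2d-3)$. This is only a motivation: we do not construct a map of spaces.

**Remark 1.3.** Theorem 1.1 exhibits large quotients of $\mathcal G_n(d)$, but it falls short of computing these spaces. Nor does it settle the open problems about $\mathcal P_m$ itself, such as its rate of growth, or whether it detects the orientation of knots.

### 1.2. Consequences

**Corollary 1.4.** *Let $d\ge4$ be even.*

1. *We have $\mathcal G_n(d)\neq0$ for all odd $n\ge3$ and all even $n\ge10$. Together with (1.1), this shows that $\mathcal G_n(d)$ can vanish only for $n\in\{1,4,8\}$.*
2. *For every $c<\pi/\sqrt3$ we have $\dim\mathcal G_n(d)\ge e^{c\sqrt n}$ for all sufficiently large $n$.*

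In low degrees we obtain the following bounds. The entries for odd $n$ use the known dimensions of $\mathcal P_m$ and $\mathcal S_m$ [Kne97, Oht02]. Those for even $n$ come from Proposition 6.1.

| $n$ | 7 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\dim\mathcal G_n(d)\ge$ | 2 | 4 | 1 | 5 | 2 | 8 | 3 | 12 | 4 | 17 | 7 | 24 | 10 |

These classes survive in many other manifolds.

**Corollary 1.5.** *Let $M$ be a compact connected manifold of even dimension $d\ge4$, such that the universal cover of its interior embeds in $\mathbb S^d$. Closing up long knots inside a ball of $M$ embeds $\mathcal G_n(d)$ into $\pi_{n(d-3)}\mathrm{Emb}(\mathbb S^1,M)\otimes\mathbb Q$.*

This applies to tori, to closed hyperbolic manifolds and to $\mathbb S^1\times\mathbb S^{d-1}$.

### 1.3. Related work

*Graph complexes.* Turchin [Tur10], and more generally Arone and Turchin [AT15], expressed the rational homotopy of $\mathcal K_d$ by graphs. Turchin also proved that the cumulative ranks grow at least exponentially. That argument uses Euler characteristics, so it does not place classes on the vanishing line, where the grasper classes lie. The parts with at most one loop are computed in [AT15], and the two-loop part in [CCTW14]. These give bounds for $\dim\mathcal G_n(d)$ that are at most linear in $n$. We know of no earlier superpolynomial bound for even $d$.

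*Legs as coefficients.* The closest work is that of Turchin and Willwacher [TW17]. They encode legs by representations of $\mathrm{Out}(F_g)$. In odd codimension they filter these representations so that the quotients factor through $\mathrm{GL}_g(\mathbb Z)$. Sections 4 and 5 below are an explicit, self-contained form of the two extreme steps of such a filtration. What we add is the identification of these steps with classical weight systems of the *opposite* parity, and the resulting bounds.

*Dimension three.* The description of classical legs by polynomials is used by Moskovich and Ohtsuki [MO07], and we follow Kuperberg's formulation [Kup26]. The bound $\dim\mathcal P_m\ge e^{c\sqrt m}$ for $c<\pi\sqrt{2/3}$ is due to Dasbach [Das00]. Section 6 adapts the idea behind it, Bar-Natan's thickening of graphs to surfaces [BN95], to vector fields.

### 1.4. Open questions

By (1.1), the map $H$ is an isomorphism in degrees three and five.

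**Question 1.6.** What are the kernels of $H$ and $H'$? For a fixed number of loops, do they grow more slowly than the images?

**Question 1.7.** Can $H$ be described geometrically, as an operation that turns a grasper in $\mathbb D^4$ into a clasper in a homology $3$-sphere?

## 2. Overview and examples

### 2.1. Outline of the proof

For even $d$, the space $\mathcal G_n(d)$ is spanned by unitrivalent graphs that are oriented by an ordering of their inner edges (Theorem 7.1). We construct linear functionals on these graphs.

**Step 1.** Section 4 reduces the problem to *combs*, which are trivalent graphs with legs attached directly to the edges. Each leg adds one inner edge, so adding a leg is an odd operator.

**Step 2.** Section 5 represents this operator by $\partial_\eta+\eta\,\partial_t$, where $t$ is an even variable and $\eta$ is an odd one. A closed differential form on $H^1(G)$ then gives a functional on combs over $G$. This functional is independent of all choices when the form has degree $g$ or $g-1$.

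**Step 3.** A form of degree $g$ is a function times a volume form. A closed form of degree $g-1$ is a divergence-free vector field contracted with a volume form. The volume form is exactly what converts an ordering of the edges into a classical orientation (Section 3.3). This proves Theorem 1.1.

**Step 4.** Section 6 produces many vector-valued weight systems from planar embeddings of graphs, and this gives the growth.

### 2.2. Examples

*Degree three.* Attach one leg to each of two edges of the theta graph. This diagram spans $\mathcal G_3(d)$. Up to sign, $H$ sends it to the theta graph in $\mathcal S_1$, which is dual to the Casson invariant.

*Degree five.* The wheel with five legs is sent to the wheel with two legs, which represents the trefoil in $\mathcal P_2$. The tetrahedron with one leg on each edge of a triangle is sent to the generator of $\mathcal S_2$. These two diagrams form a basis of $\mathcal G_5(d)$.

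*Degree ten.* On the hyperplane $z_0+z_1+z_2+z_3=0$, let $p_r=\sum_i z_i^r$ and consider the vector field with components
$$z_i^3-\tfrac14p_3-\tfrac9{20}\,p_2z_i .$$
It is symmetric and divergence-free. Take the $z_i$ to be the four faces of a tetrahedron. The field then gives a nonzero element of $\mathcal V_{3,3}$, which detects a tetrahedron with eight legs in $\mathcal G_{10}(d)$.

## 3. Preliminaries

### 3.1. Notation: graphs

All vector spaces and homology groups are over $\mathbb Q$ unless indicated otherwise. Graphs are finite and connected, and may have loops and multiple edges. Each edge gives two directed edges $e$ and $\bar e$, which an automorphism may exchange.

A *diagram* is a graph with vertices of valence $1$ or $3$ and at least one trivalent vertex. A *leg* is a univalent vertex together with its edge. All other edges are *inner*. A diagram with first Betti number $g$ and with $u$ legs has *degree* $g+u-1$.

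For $g\ge1$, the *core* of a graph is its largest subgraph without univalent vertices. The rest consists of rooted trees, one for each non-core edge at a core vertex, which we call *twigs*. A twig with one leg is a *hair*. A twig with two legs is a *fork*, and its root edge is its *stem*. For $g\ge2$, erasing the bivalent vertices of the core of a diagram gives a trivalent graph, the *skeleton*.

Suppose that $\Gamma'$ has one vertex of valence $4$, and that its other vertices have valence $1$ or $3$. Its three *expansions* $\Gamma_1,\Gamma_2,\Gamma_3$ are obtained by splitting that vertex into two trivalent vertices joined by a new edge $\mathsf n$. Contracting $\mathsf n$ identifies their homology with that of $\Gamma'$.

### 3.2. Even diagrams

An *even orientation* $o$ of a graph is an ordering of its inner edges, up to even permutations. Let $\mathcal E_{g,u}$ be spanned by the isomorphism classes of evenly oriented diagrams with $g$ loops and $u$ legs. We impose $(\Gamma,-o)=-(\Gamma,o)$ and
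$$(\Gamma_1,\mathsf n\,o)+(\Gamma_2,\mathsf n\,o)+(\Gamma_3,\mathsf n\,o)=0\tag{3.1}$$
for every $(\Gamma',o)$ as above. Here $\mathsf n\,o$ is the ordering in which the new edge comes first.

### 3.3. Classical weight systems

A *classical orientation* $\sigma$ of a diagram is a cyclic order at each trivalent vertex. Let $\mathcal B_{g,k}$ be spanned by the classically oriented diagrams with $g$ loops and $k$ legs, modulo AS and IHX. Trees vanish, and we have
$$\mathcal P_m=\bigoplus_{\substack{g+k=m+1\\ g,k\ge1}}\mathcal B_{g,k},\qquad \mathcal S_m=\mathcal B_{m+1,0}.$$
The space $\mathcal B_{1,k}$ is spanned by the wheel with $k$ legs, and it is zero for odd $k$.

Let $g\ge2$. A *weight system* assigns an object $w_{G,\sigma}$ on the vector space $H^1(G)$ to every classically oriented trivalent graph with $g$ loops. It must be natural under isomorphisms and satisfy AS and IHX. We use two kinds of objects:

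- $\mathcal W_{g,k}$ is the space of weight systems whose values are homogeneous polynomials of degree $k$;
- $\mathcal V_{g,k}$ is the space of weight systems whose values are divergence-free vector fields with homogeneous polynomial coefficients of degree $k$.

Both are finite-dimensional. We need two known facts.

**(A)** There is an isomorphism $\mathcal W_{g,k}\cong\mathcal B_{g,k}^*$. Under it, a hair on a directed edge $e$ acts on $w_{G,\sigma}$ as the derivative in the direction $[e]\in H^1(G)$. See [MO07] and [Kup26, §3.1].

**(B)** For a trivalent graph $G$, a classical orientation up to an even number of flips is naturally equivalent to a pair $(o,\mathrm{vol})$ up to a simultaneous change of signs. Here $o$ is an even orientation and $\mathrm{vol}$ is a generator of $\Lambda^gH_1(G;\mathbb Z)$. Under this equivalence, IHX becomes (3.1) with the same $\mathrm{vol}$ in all three terms. This goes back to Kontsevich; see [CV03].

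**Definition 3.1.** A *form system of type $(j,k)$* assigns a closed $j$-form $\omega_{G,o}$ on $H^1(G)$ to every evenly oriented trivalent graph with $g$ loops. Its coefficients must be homogeneous polynomials of degree $k$. We require naturality under isomorphisms, $\omega_{G,-o}=-\omega_{G,o}$, and $\sum_i\omega_{G_i,\mathsf no}=0$ for all triples of expansions.

**Lemma 3.2.** *The form systems of types $(g,k)$ and $(g-1,k)$ form vector spaces isomorphic to $\mathcal W_{g,k}$ and $\mathcal V_{g,k}$ respectively.*

*Proof.* View $\mathrm{vol}$ as a constant volume form on $H^1(G)$, and let $\sigma$ correspond to $(o,\mathrm{vol})$. Put $\omega_{G,o}=w_{G,\sigma}\,\mathrm{vol}$ in the first case. In the second, let $\omega_{G,o}$ be the contraction of $\mathrm{vol}$ with $w_{G,\sigma}$.

Changing the sign of $\mathrm{vol}$ also changes the sign of $w_{G,\sigma}$, so $\omega_{G,o}$ is well defined. Every form of degree $g$ or $g-1$ has such a description, and a form of degree $g-1$ is closed exactly when its vector field is divergence-free. The relations correspond by (B). ∎

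## 4. Combs

### 4.1. Adding hairs

A *comb* is a diagram all of whose twigs are hairs. Let $G$ be a trivalent graph. Let $C(G)$ be spanned by the evenly oriented combs whose skeleton is identified with $G$, where reversing the orientation changes the sign. Up to signs, it has a basis indexed by the numbers of hairs on the edges of $G$.

For a directed edge $e$ of $G$ define $\lambda_e\colon C(G)\to C(G)$ as follows. Attach a new hair to the first segment of $e$. Put the resulting short segment at the initial vertex of $e$ first in the ordering, and let the other piece keep the place of the old segment. Comparing orderings gives
$$\lambda_e\lambda_{e'}=-\lambda_{e'}\lambda_e\quad(e\ne e'),\qquad\qquad(\lambda_e+\lambda_{\bar e})(G,o)=0.\tag{4.1}$$
The first identity includes the case $e'=\bar e$.

Choose a direction for each edge, and an order of the edges. Using (4.1), every word in the $\lambda$'s applied to $(G,o)$ reduces, up to sign, to a monomial $\prod_e\lambda_e^{j_e}(G,o)$ in the chosen directed edges. These monomials form a basis. Hence *(4.1) is a presentation of $C(G)$* as a module generated by $(G,o)$.

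For a vertex $v$ of $G$, let $\lambda_v$ be the sum of the $\lambda_e$ over the three directed edges leaving $v$.

### 4.2. Combing

**Lemma 4.1.** *Let $g\ge1$. Let $\phi$ be a rational-valued function on the isomorphism classes of evenly oriented combs with $g$ loops and $u$ legs, which changes sign with the orientation. Suppose that:*

- (V) *$\phi(\lambda_v\Gamma)=0$ for every comb $\Gamma$ with $u-1$ legs and every vertex $v$ of its skeleton;*
- (S) *$\phi$ kills (3.1) whenever all twigs of $\Gamma'$ are hairs and all four half-edges at its $4$-valent vertex lie in the core.*

*Then $\phi$ extends to a linear functional on $\mathcal E_{g,u}$. For $g=1$ both conditions are empty.*

*Proof.* For an evenly oriented diagram $\Gamma$ we define a multiple $\kappa\Gamma$ of a comb. If some twig has three or more legs, put $\kappa\Gamma=0$. Otherwise replace each fork by two neighbouring hairs. The core edge between them takes the place of the stem in the ordering, and we multiply by $-2$ for each fork. On combs $\kappa$ is the identity, so it suffices to show that $\phi\circ\kappa$ kills (3.1).

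Let $w$ be the $4$-valent vertex of $\Gamma'$, and let $c\in\{0,2,3,4\}$ be the number of core half-edges at $w$. If $\Gamma'$ has a twig with at least three legs, then so does each expansion, and all three terms vanish. This covers $c=0$. Forks not rooted at $w$ are treated identically in the three terms, so we may assume that there are none.

*Case $c=4$.* This is (S).

*Case $c=3$.* There is one twig at $w$. If it is a hair, then (3.1) has the form $\lambda_w\Gamma_0$ for a comb $\Gamma_0$, and (V) applies. If it is a fork, we may put its stem first in $o$. Then $\kappa$ sends the relation to $-2\sum_e\lambda_e^2\Gamma_0$, where $e$ runs over the directed edges leaving $w$. By (4.1) this equals $-2\lambda_w^2\Gamma_0$, and (V) applies again.

*Case $c=2$.* There are two twigs at $w$. The expansion $\Gamma_1$ joins them into a single twig with root edge $\mathsf n$. The expansions $\Gamma_2$ and $\Gamma_3$ place them on the core in the two possible orders, separated by $\mathsf n$.

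If both twigs are hairs, then $\Gamma_2=\Gamma_3$ and $\kappa\Gamma_1=-2\Gamma_2$, so the sum vanishes.

Otherwise $\kappa\Gamma_1=0$, and $\kappa\Gamma_2$ and $\kappa\Gamma_3$ are multiples of the same comb. For a hair and a fork with stem $s$, the new core edges occur along the core in the orders $(\mathsf n,s)$ and $(s,\mathsf n)$. For two forks they occur in the orders $(s,\mathsf n,s')$ and $(s',\mathsf n,s)$. In both cases the orientations differ by one transposition, so the two terms cancel. ∎

**Corollary 4.2.** *For even $k\ge2$, the wheel with $2k+1$ legs is nonzero in $\mathcal E_{1,2k+1}$.*

*Proof.* The wheel is the only comb with one loop and $2k+1$ legs. Its rotations permute the inner edges by powers of a cycle of odd length, and its reflections by $k$ transpositions. All these permutations are even, so we may give the wheel the value $1$ and apply Lemma 4.1. ∎

## 5. Functionals from differential forms

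### 5.1. Holonomies

For a graph $G$, let $\mathcal O(G)$ be the supercommutative algebra with an even generator $t_e$ and an odd generator $\eta_e$ for each directed edge, subject to $t_{\bar e}=-t_e$ and $\eta_{\bar e}=-\eta_e$. Give $t_e$ weight $2$ and $\eta_e$ weight $1$. Write $F(0)$ for the constant term of $F\in\mathcal O(G)$.

Let $X_e$ be the odd derivation with
$$X_e\eta_e=1,\qquad X_et_e=\eta_e,$$
which kills the generators belonging to all other edges. In the variables of the edge $e$ we have $X_e=\partial_\eta+\eta\partial_t$ and $X_{\bar e}=-\partial_\eta+\eta\partial_t$. Therefore $X_e$ lowers the weight by one, $X_e^2=\partial/\partial t_e$, and
$$X_eX_{e'}=-X_{e'}X_e\quad(e\ne e'),\qquad\qquad\big((X_e+X_{\bar e})F\big)(0)=0.\tag{5.1}$$
Let $X_v$ be the sum of the $X_e$ over the directed edges leaving a vertex $v$.

For an edge path $\gamma=e_1\cdots e_r$ put
$$\eta(\gamma)=\sum_i\eta_{e_i},\qquad t(\gamma)=\sum_it_{e_i}+\sum_{i<l}\eta_{e_i}\eta_{e_l}.$$
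These are the coordinates of a holonomy in the supertranslation group $\mathbb R^{1|1}$:
$$\eta(\gamma\gamma')=\eta(\gamma)+\eta(\gamma'),\qquad t(\gamma\gamma')=t(\gamma)+t(\gamma')+\eta(\gamma)\eta(\gamma').\tag{5.2}$$
Both vanish on $e\bar e$, so they depend only on the homotopy class of $\gamma$ relative to its endpoints.

If $\gamma$ runs from $a$ to $b$, then
$$X_v\eta(\gamma)=\delta_{va}-\delta_{vb},\qquad X_vt(\gamma)=(\delta_{va}+\delta_{vb})\,\eta(\gamma).\tag{5.3}$$
This holds for a single edge by definition, and (5.2) shows that it is preserved under concatenation.

### 5.2. Closed forms

Let $G$ have $g$ loops. Choose a vertex $v_0$ and a free basis $\gamma_1,\dots,\gamma_g$ of $\pi_1(G,v_0)$. The classes of the $\gamma_i$ are linear coordinates $z_i$ on $H^1(G)$. For a polynomial differential form $\omega$ on $H^1(G)$, define $F_\omega\in\mathcal O(G)$ by the substitution
$$z_i\mapsto t(\gamma_i),\qquad dz_i\mapsto\eta(\gamma_i).$$

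**Lemma 5.1.** *Let $\omega$ be a closed $j$-form with $j\ge g-1$. Then $F_\omega$ is independent of the choices, and $X_vF_\omega=0$ for every vertex $v$.*

*Proof.* Let $\gamma_i'$ be another basis at $v_0$, with $[\gamma'_i]=\sum_la_{il}[\gamma_l]$ in homology. By (5.2),
$$\eta(\gamma'_i)=\sum_la_{il}\,\eta(\gamma_l),\qquad t(\gamma'_i)=\sum_la_{il}\,t(\gamma_l)+Q_i,$$
where $Q_i$ is a linear combination of products $\eta(\gamma_l)\eta(\gamma_{l'})$. The linear terms are the change of coordinates on $H^1(G)$. Every term involving some $Q_i$ contains at least $j+2\ge g+1$ of the $g$ odd elements $\eta(\gamma_l)$ as factors, so it vanishes. Hence $F_\omega$ does not depend on the basis.

Next, move the basepoint along a path $\beta$. By (5.2),
$$\eta(\beta\gamma_i\bar\beta)=\eta(\gamma_i),\qquad t(\beta\gamma_i\bar\beta)=t(\gamma_i)+2\eta(\beta)\eta(\gamma_i).$$
Since $\eta(\beta)^2=0$, Taylor's formula shows that $F_\omega$ changes by $2\eta(\beta)F_{d\omega}=0$.

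Finally, (5.3) gives $X_vF_\omega=2\delta_{vv_0}F_{d\omega}=0$. ∎

In particular, $F_\omega$ is natural under isomorphisms of graphs. It is also compatible with contracting an edge $\mathsf n$ that is not a loop. Setting $t_{\mathsf n}=\eta_{\mathsf n}=0$ turns the holonomies on $G$ into those on $G/\mathsf n$, so it turns $F_\omega$ into the corresponding element of $\mathcal O(G/\mathsf n)$.

### 5.3. The main construction

**Theorem 5.2.** *Let $g\ge2$, $k\ge0$ and $j\in\{g-1,g\}$. Every form system $\omega$ of type $(j,k)$ determines a linear functional $\phi_\omega$ on $\mathcal E_{g,j+2k}$ with*
$$\phi_\omega\big(\lambda_{e_1}\cdots\lambda_{e_u}(G,o)\big)=\big(X_{e_u}\cdots X_{e_1}F_{\omega_{G,o}}\big)(0).\tag{5.4}$$
*The linear map $\omega\mapsto\phi_\omega$ is injective.*

*Proof.* The relations (5.1) match the presentation (4.1), so (5.4) defines a functional on each $C(G)$. By Lemma 5.1 and the naturality of $\omega$, its value depends only on the isomorphism class of an oriented comb. The element $F_{\omega_{G,o}}$ has weight $j+2k$, so only combs with $u=j+2k$ legs contribute. We check the two conditions of Lemma 4.1.

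For (V), observe that in (5.4) the outermost $\lambda$ corresponds to the derivation that is applied first. So $\phi_\omega(\lambda_v\Gamma)$ is computed from $X_vF_{\omega_{G,o}}$, which is zero by Lemma 5.1.

For (S), write $\Gamma'=\lambda_{e_1}\cdots\lambda_{e_u}(G',o)$, where $G'$ has one $4$-valent vertex and the $\lambda_e$ are defined as before. The three terms of (3.1) are
$$(-1)^u\lambda_{e_1}\cdots\lambda_{e_u}(G_i,\mathsf n\,o),\qquad i=1,2,3.$$
None of the $e_l$ lies on $\mathsf n$. Hence we may set $t_{\mathsf n}=\eta_{\mathsf n}=0$ before applying the derivations. The sum of the three values is then computed from the element $F_\alpha\in\mathcal O(G')$ with $\alpha=\sum_i\omega_{G_i,\mathsf no}$. This form is zero by Definition 3.1.

It remains to prove injectivity. Fix $(G,o)$ and a spanning tree $T$, and direct the $g$ edges outside $T$. Use the basis $\{\gamma_e\}_{e\notin T}$ of $\pi_1G$ determined by $T$. After setting the variables of $T$ to zero, we have $t(\gamma_e)=t_e$ and $\eta(\gamma_e)=\eta_e$.

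Consider the comb with no hairs on $T$ and with $2k_e+\epsilon_e$ hairs on each $e\notin T$, where $\epsilon_e\in\{0,1\}$. Since $X_e^2=\partial/\partial t_e$, the value of $\phi_\omega$ on this comb is
$$\pm\prod_ek_e!\ \cdot\ \Big(\text{the coefficient of }\prod_ez_e^{k_e}\,(dz_e)^{\epsilon_e}\text{ in }\omega_{G,o}\Big).\tag{5.5}$$
Thus $\phi_\omega$ determines every coefficient of every $\omega_{G,o}$. ∎

## 6. Planar weight systems

Let $q_g(r)$ be the number of partitions of $r$ into parts from $\{2,\dots,g+1\}$. Thus $q_g(0)=1$, and $q_g(r)=0$ for $r<0$.

**Proposition 6.1.** *For $g\ge2$ we have*
$$\dim\mathcal W_{g,k}\ge q_g(k)\quad\text{for even }k,\qquad\qquad\dim\mathcal V_{g,k}\ge\sum_{i=2}^gq_g(k-i)\quad\text{for odd }k.$$

*Proof.* Let $\mathfrak h=\{z\in\mathbb Q^{g+1}:\sum z_i=0\}$. Let $f$ be a homogeneous polynomial of degree $k$ on $\mathfrak h$, or a divergence-free vector field with such coefficients. Assume that $f$ is invariant under $S_{g+1}$.

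*Construction.* Let $(G,\sigma)$ be a classically oriented trivalent graph with $g$ loops. Any choice $\tau$ of cyclic orders at its vertices thickens $G$ to an oriented surface. Call $\tau$ *planar* if this surface has genus zero. In that case there are $g+1$ oriented boundary circles. They generate $H_1(G)$, and the only relation is that their sum is zero. Evaluation on them is therefore an isomorphism $b_\tau\colon H^1(G)\to\mathfrak h$, well defined up to $S_{g+1}$. Put
$$w^f_{G,\sigma}=\sum_{\tau\text{ planar}}(-1)^{|\tau-\sigma|}\,b_\tau^*f,$$
where $|\tau-\sigma|$ counts the vertices at which $\tau$ and $\sigma$ differ.

This is natural and satisfies AS. For IHX, fix the cyclic orders away from the two vertices involved. Each of the six cyclic orders at the $4$-valent vertex arises from exactly two of the twelve remaining terms, with opposite signs, as in the usual thickening map [BN95]. These two terms have the same surface and the same boundary classes, so they cancel. Hence $w^f$ is a weight system.

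*Nonvanishing.* For $g=2$ let $G$ be the theta graph. For $g\ge3$ let $G$ be a $3$-connected planar trivalent graph, obtained for example from the tetrahedron by repeatedly replacing a vertex by a triangle. Then $G$ has exactly two planar choices, which are opposite at every vertex. This is clear for the theta graph, and is Whitney's theorem [Whi33] for $g\ge3$.

The number of vertices is even, so the two terms have the same sign. Their isomorphisms $b_\tau$ differ by $-\mathrm{id}$. Now $-\mathrm{id}$ fixes polynomials of even degree and vector fields of odd degree. For these we get $w^f_{G,\sigma}=\pm2\,b_\tau^*f$, so $f\mapsto w^f$ is injective.

*Counting.* The invariant polynomials on $\mathfrak h$ are freely generated by the power sums $p_2,\dots,p_{g+1}$, so there are $q_g(k)$ of them in degree $k$. The invariant vector fields form a free module over this ring, with basis the gradients of the power sums [Sol63]. These gradients have degrees $1,\dots,g$. So in degree $k$ the invariant fields have dimension $\sum_{i=1}^gq_g(k-i)$. Their divergences lie in a space of dimension $q_g(k-1)$, and subtracting gives the claim. ∎

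## 7. Proof of the main result

### 7.1. A recollection

**Theorem 7.1** ([Kos24, Tur10]). *For even $d\ge4$ and $n\ge2$ there is an isomorphism*
$$\mathcal G_n(d)\cong\bigoplus_{\substack{g+u=n+1\\ u\ge1}}\mathcal E_{g,u}.$$

We explain how this follows from the cited results. The homotopy spectral sequence of the Taylor tower collapses rationally at the second page [ALTV08]. By [Kos24, §1.2], the space $\mathcal G_n(d)$ is its term $E^2_{-(n+1),\,n(d-2)+1}\otimes\mathbb Q$.

By [Tur10, Theorem 8.2], see also [AT15, §2], the row $n(d-2)+1$ of this page is the homology of a graph complex. The generators are connected graphs with $g$ loops, $u\ge1$ univalent vertices and all other vertices at least trivalent, where $g+u-1=n$. Such a graph has total degree
$$n(d-3)+\sum_{v\text{ not univalent}}(\operatorname{val}v-3),$$
and the differential expands vertices. So the homology in degree $n(d-3)$ is spanned by diagrams, modulo the expansions of $4$-valent vertices.

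For even $d$, the edges and the univalent vertices of these graphs are odd, the other vertices are even, and edge directions play no role. Pairing each univalent vertex with its edge leaves exactly an ordering of the inner edges, and the relations become (3.1).

The last two references treat knots modulo immersions. This adds a factor $\Omega^2\mathbb S^{d-1}$, whose rational homotopy lies in degree $d-3$ and does not affect the statement for $n\ge2$.

### 7.2. Proof of Theorem 1.1

Let $g\ge2$. Combine Theorem 5.2 with Lemma 3.2 and fact (A), and dualise. All spaces involved are finite-dimensional, so we obtain surjections
$$\mathcal E_{g,\,g+2k}\longrightarrow\mathcal B_{g,k},\qquad\qquad\mathcal E_{g,\,g-1+2k}\longrightarrow\mathcal V_{g,k}^{\,*}.\tag{7.1}$$
By (5.5), the first map sends the comb with $2k_e+1$ hairs on each edge outside a spanning tree to the classical diagram with $k_e$ hairs on these edges, up to sign.

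For $g=1$ and even $k\ge2$, the functional from Corollary 4.2 gives a surjection $\mathcal E_{1,1+2k}\to\mathcal B_{1,k}$ that sends the wheel to the wheel. For odd $k$ the target is zero.

Now put $m=g+k-1$. The sources in (7.1) consist of diagrams of degrees $2m+1$ and $2m$ respectively. For fixed $m$, different values of $g$ give different summands in Theorem 7.1. Define $H$ and $H'$ as the direct sums of the maps above, extended by zero on the remaining summands. Their images are
$$\bigoplus_{\substack{g+k=m+1\\ g\ge1}}\mathcal B_{g,k}=\mathcal P_m\oplus\mathcal S_m\qquad\text{and}\qquad\bigoplus_{\substack{g+k=m+1\\ g\ge2}}\mathcal V_{g,k}^{\,*}.\qquad∎$$

### 7.3. Proofs of the corollaries

*Proof of Corollary 1.4.* For the first part we apply Theorem 1.1 and Proposition 6.1. If $n=2m+1\ge3$, take $(g,k)=(m+1,0)$. If $n=2m\ge10$, take $(g,k)=(m-2,3)$. Then $g\ge3$, and the term $i=3$ contributes $q_g(0)=1$.

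For the second part, let $n$ be large and write $n=2m+1$ or $n=2m$. Choose an integer $g$ between $m^{2/3}$ and $m^{2/3}+2$ such that $k=m+1-g$ is even in the first case and odd in the second. Then
$$\dim\mathcal G_n(d)\ge q_g(r),$$
where $r=k$ or $r=k-2$ respectively. In both cases $r\sim n/2$.

Let $p$ be the partition function, and let $P(s)$ count the partitions of $s$ into parts of size at most $g+1$. Every integer $\ge2$ is a sum of twos and threes, so $q_g(s)\le q_g(r)$ for $s\le r-2$. Deleting the parts equal to $1$ gives
$$P(r-2)=\sum_{s\le r-2}q_g(s)\le r\,q_g(r).$$
On the other hand, deleting a largest part gives
$$p(r-2)-P(r-2)\le r\,p(r-g).$$
Since $g/\sqrt r$ grows faster than $\log r$, the Hardy–Ramanujan asymptotic formula shows that the right-hand side is $o(p(r-2))$. Therefore
$$\log q_g(r)\ge\big(\pi\sqrt{2/3}-o(1)\big)\sqrt r=\big(\pi/\sqrt3-o(1)\big)\sqrt n.\qquad∎$$

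*Proof of Corollary 1.5.* We show that closing up in a ball $B\subseteq M$ is injective on $\pi_i\mathcal K_d$ for all $i\ge1$. Suppose that the closure of a family $\mathbb S^i\to\mathcal K_d$ extends to a family of knots in the interior of $M$, parametrised by $\mathbb D^{i+1}$.

The adjoint map $\mathbb D^{i+1}\times\mathbb S^1\to M$ is trivial on fundamental groups, so it lifts to the universal cover. The lift is again a family of embeddings. Since $\mathbb S^i\times\mathbb S^1$ is connected, over $\mathbb S^i$ the lift lies in a single copy of $B$. Embedding the cover in $\mathbb S^d$ shows that the closed family is nullhomotopic in $\mathrm{Emb}(\mathbb S^1,\mathbb S^d)$.

Up to homotopy equivalence, the closure map $\mathcal K_d\to\mathrm{Emb}(\mathbb S^1,\mathbb S^d)$ is the inclusion of the fibre of the fibration that records the unit tangent vector at a point of $\mathbb S^1$. Great circles give a section of this fibration, so the inclusion of the fibre is injective on homotopy groups. Hence the original family is nullhomotopic. ∎

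## References

[ALTV08] G. Arone, P. Lambrechts, V. Turchin, I. Volić, *Coformality and rational homotopy groups of spaces of long knots*, Math. Res. Lett. 15 (2008).

[AT15] G. Arone, V. Turchin, *Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots*, Ann. Inst. Fourier 65 (2015); arXiv:1108.1001.

[BN95] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995).

[Con08] J. Conant, *Homotopy approximations to the space of knots, Feynman diagrams, and a conjecture of Scannell and Sinha*, Amer. J. Math. 130 (2008).

[CCTW14] J. Conant, J. Costello, V. Turchin, P. Weed, *Two-loop part of the rational homotopy of spaces of long embeddings*, J. Knot Theory Ramifications 23 (2014); arXiv:1310.0937.

[CV03] J. Conant, K. Vogtmann, *On a theorem of Kontsevich*, Algebr. Geom. Topol. 3 (2003).

[Das00] O. Dasbach, *On the combinatorial structure of primitive Vassiliev invariants, III: a lower bound*, Commun. Contemp. Math. 2 (2000); arXiv:math/9806086.

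[Gus00] M. Gusarov, *Variations of knotted graphs. The geometric technique of $n$-equivalence*, Algebra i Analiz 12 (2000).

[Hab00] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000).

[Kne97] J. Kneissler, *The number of primitive Vassiliev invariants up to degree 12*, preprint (1997).

[Kos24] D. Kosanović, *Knotted families from graspers*, J. Topol. 17 (2024).

[Kup26] G. Kuperberg, *Odd Vassiliev invariants vanish at four loops*, arXiv:2608.11334.

[Le97] T. T. Q. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, Amer. Math. Soc. Transl. Ser. 2, 179 (1997).

[MO07] D. Moskovich, T. Ohtsuki, *Vanishing of 3-loop Jacobi diagrams of odd degree*, J. Combin. Theory Ser. A 114 (2007).

[Oht02] T. Ohtsuki (ed.), *Problems on invariants of knots and 3-manifolds*, Geom. Topol. Monogr. 4 (2002).

[SS02] K. Scannell, D. Sinha, *A one-dimensional embedding complex*, J. Pure Appl. Algebra 170 (2002).

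[Sol63] L. Solomon, *Invariants of finite reflection groups*, Nagoya Math. J. 22 (1963).

[Tur10] V. Turchin, *Hodge-type decomposition in the homology of long knots*, J. Topol. 3 (2010); arXiv:0812.0204.

[TW17] V. Turchin, T. Willwacher, *Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$*, J. Topol. 10 (2017); arXiv:1603.08855.

[Whi33] H. Whitney, *2-isomorphic graphs*, Amer. J. Math. 55 (1933).
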